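\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\sK{{\cal K}}
\def\sO{{\cal O}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\1{{\bf 1}}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Ring asymptotics of direct correlation functions for fluids with power-law interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a classical fluid whose pair potential $\phi$ has a smooth, integrable power-law tail, in a state that is joined to the dilute gas by a path free of Lee-Yang zeros. We prove the conjectured formula $c+\beta\phi\sim\frac12\theta^2\beta^2\phi^2$ for the direct correlation function $c$, where $\theta$ is an explicit thermodynamic derivative. It follows that the bridge function decays like the square of the total correlation function. We also show that the $n$-point direct correlation function is asymptotically a sum over rings through its $n$ arguments. The results are unconditional for the dilute Lennard-Jones gas, and for repulsive potentials in a range of activities that is at least $e$ times the radius of convergence of the Mayer series.
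\end{abstract}

\section{Introduction}\label{s:1}

In the last few years, the absence of phase transitions in repulsive classical gases has been proved far outside the disc of convergence of the Mayer series \cite{GJ,MP}, and the density functional formalism has been justified at low density \cite{JKT,KT}. The basic objects of this formalism are the direct correlation functions $c^{(n)}$. For a homogeneous fluid with density $\rho$ and total correlation function $h$, the function $c=c^{(2)}$ is the solution of the Ornstein-Zernike equation
\begin{equation}\label{e:OZ}
h=c+\rho\,c*h .
\end{equation}
Let $\phi$ be the pair potential and $\beta$ the inverse temperature. Our aim is to find the exact behavior at long distances of $c+\beta\phi$, and of $c^{(n)}$ for all $n\ge3$, when $\phi$ decays like a power.

The theory of liquids rests on the principle that, away from phase transitions, $c\approx-\beta\phi$ at long distances; see \cite{EGM,HM,LP}. The usual closures of \eqref{e:OZ} all respect this principle, and they differ in what they assert about the remainder $c+\beta\phi$. For instance, the mean spherical approximation sets it equal to zero outside the core, and the hypernetted chain approximation makes it asymptotic to $h^2/2$. Formal expansions in the long-range part of the potential, which go back to Lebowitz, Stell and Baer \cite{LSB} and are reviewed by Stell in \cite{St}, lead to the conjecture that the true behavior is
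\begin{equation}\label{e:stell}
c(x)+\beta\phi(x)\sim\frac12\Big(\rho^2\beta\,\frac{\partial^2\mu}{\partial\rho^2}\Big)^2h(x)^2\qquad\hbox{as }|x|\to\infty,
\end{equation}
where $\mu$ is the chemical potential.

The rigorous results that we know of concern effects of first order in $\phi$. Upper bounds on truncated correlations for interactions of infinite range were obtained in \cite{DSI}. Benfatto, Gruber and Martin \cite{BGM} identified the leading term of $h$, which is a multiple of $\phi$, at low activity and under clustering assumptions. For lattice models we refer to \cite{Ao,Gr} and the references therein. The function $c$ is constructed at low density in \cite{KT}, and the whole density functional in \cite{JKT}. As far as we know, \eqref{e:stell} has not been proved before at any positive density, nor has the bound $c+\beta\phi=O(\phi^2)$ outside the range of convergent expansions. The difficulty is that \eqref{e:stell} depends on cancellations. If $\phi$ decays like $|x|^{-s}$ in $\R^d$, then a chain of $j$ long bonds may contribute $|x|^{-s-(j-1)(s-d)}$ to $h$. When $s$ is close to $d$, arbitrarily many of these contributions exceed $\phi^2$, and all of them have to disappear from $c$.

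\subsection{Setup and main result}

Throughout, $d\ge1$, $s>d$, and $\phi:\R^d\to(-\infty,\infty]$ is an even Borel function. We assume that $\phi$ is of class $C^{d+1}$ outside a ball $B(0,R_0)$, with
\begin{equation}\label{e:tail}
|\partial^\alpha\phi(x)|\le C_0|x|^{-s-|\alpha|}\qquad\hbox{for }|x|>R_0,\ |\alpha|\le d+1 .
\end{equation}
Fix an even smooth function $\eta:\R^d\to[0,1]$ that vanishes on $B(0,1/2)$ and equals $1$ off $B(0,1)$. For $L\ge4R_0$ and $\lambda\in[0,1]$, put
$$
\phi_{L,\lambda}(x):=\big(1-(1-\lambda)\eta(x/L)\big)\phi(x),\qquad
H(x_1,\dots,x_N):=\sum_{i<j}\phi_{L,\lambda}(x_i-x_j).
$$
Thus $\phi_{L,1}=\phi$, while $\phi_{L,0}$ has range at most $L$. We assume that these potentials are stable with a common constant $B\ge0$:
\begin{equation}\label{e:stab}
H(x_1,\dots,x_N)\ge-BN .
\end{equation}
This holds if $\phi\ge0$. It also holds if $\phi$ is stable and $\phi\le0$ off $B(0,R_0)$, because then $\phi_{L,\lambda}\ge\phi$.

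The spaces $L^1$ and $L^\infty$ consist of complex functions on $\R^d$, and $\la f,g\ra:=\int fg\,dx$. Let $\Lambda$ be a cube, $\zeta\in L^\infty$ an activity function, and ${\rm Re}\,\beta>0$. The partition function $Z_\Lambda$ and the correlation functions $\rho^{(n)}_\Lambda$ on $\Lambda^n$ are defined by $\rho_\Lambda^{(0)}=1$ and
\begin{equation}\label{e:Z}
Z_\Lambda\,\rho^{(n)}_\Lambda(x_1,\dots,x_n)=\sum_{N\ge n}\frac1{(N-n)!}\int_{\Lambda^{N-n}}e^{-\beta H(x_1,\dots,x_N)}\prod_{i=1}^N\zeta(x_i)\,dx_{n+1}\cdots dx_N .
\end{equation}

\begin{defn}\label{d:reg}
A pair $(z,\beta)\in(0,\infty)^2$ is called a regular state if there are a domain $\Omega\subset\C$ containing $0$ and $1$, holomorphic functions $z(t)$ and $\beta(t)$ on $\Omega$ with
$$
z(0)=0,\qquad z(1)=z,\qquad\beta(1)=\beta,\qquad{\rm Re}\,\beta(t)>0,
$$
and positive constants $\delta_0$, $L_0$, $M$ with the following property. For all $t\in\Omega$, $\|\psi\|_\infty<\delta_0$, $L\ge L_0$, $\lambda\in[0,1]$ and all cubes $\Lambda$, the system with potential $\phi_{L,\lambda}$, inverse temperature $\beta(t)$ and activity $\zeta=z(t)e^\psi$ satisfies
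$$
Z_\Lambda\ne0\qquad\hbox{and}\qquad|\rho^{(n)}_\Lambda|\le M^n\quad\hbox{for all }n\ge1 .
$$
\end{defn}

This is a uniform version of the Lee-Yang condition. It says that the state can be reached from the dilute gas without meeting a phase transition, and that this remains so in a weak external field and after the far tail of $\phi$ is weakened. It contains no smallness assumption on $z$ or $\beta$. Proposition \ref{p:reg} gives explicit ranges of regular states. Elsewhere, and in particular for the dense Lennard-Jones liquid, regularity is a hypothesis that we do not verify.

Fix a regular state. We shall see that the one-point function with potential $\phi$ and activity $ze^\psi$ has a thermodynamic limit $P(\psi)$, that $\rho:=P(0)$ is a positive constant, and that $P$ has a holomorphic local inverse $\Psi$ near $\rho$ in $L^\infty$. As usual, the direct correlation functions are the kernels of the derivatives of $\varrho\mapsto\log(\varrho/z)-\Psi(\varrho)$ at $\varrho=\rho$. In other words, for $n\ge2$,
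\begin{equation}\label{e:cn}
\int c^{(n)}(x_1,\dots,x_n)\prod_{i=1}^ng_i(x_i)\,dx_1\cdots dx_n=-\big\la g_1,D^{n-1}\Psi(\rho)[g_2,\dots,g_n]\big\ra
\end{equation}
whenever $g_1,\dots,g_n\in L^1\cap L^\infty$ are carried by disjoint sets. Here $D$ is the Fr\'echet derivative. Define, at fixed $\beta$,
$$
\chi:=z\frac{\partial\rho}{\partial z}=\rho+\rho^2\int h\,dx,\qquad\theta:=\frac{\partial\chi}{\partial\rho},\qquad v:=\beta\phi .
$$
Let ${\cal C}_n$ be the set of the $(n-1)!$ permutations of $\{1,\dots,n\}$ that consist of a single cycle, and let $\delta:=\min\{(s-d)/8,\,1/16\}$. Our main result reads as follows.

\begin{thm}\label{t:main}
Assume \eqref{e:tail} and \eqref{e:stab}, and let $(z,\beta)$ be a regular state. Then, for almost every $x$ with $|x|$ large,
\begin{equation}\label{e:main2}
c(x)=-v(x)+\frac{\theta^2}2\,v(x)^2+O\big(|x|^{-2s-\delta}\big).
\end{equation}
For each $n\ge3$ and almost every $(x_1,\dots,x_n)$ with $R:=\min_{i\ne j}|x_i-x_j|$ large,
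\begin{equation}\label{e:mainn}
c^{(n)}(x_1,\dots,x_n)=\frac{(-\theta)^n}2\sum_{\pi\in{\cal C}_n}\prod_{i=1}^nv(x_i-x_{\pi(i)})+O\big(R^{-ns-\delta}\big).
\end{equation}
\end{thm}

Formula \eqref{e:main2} is a quantitative form of \eqref{e:stell}; see Theorem \ref{t:bridge}. For $n=3$, the main term in \eqref{e:mainn} is a product of three copies of the pair function $-\theta v$. A product form of $c^{(3)}$ was proposed as an approximation by Barrat, Hansen and Pastore \cite{BHP}.

\subsection{Approach}

To study distances of order $R$, we take $L=R^{1-\eps}$ and treat
$$
J(x):=\eta(x/L)\,v(x)
$$
as a non-local perturbation of the system with potential $\phi_{L,0}$. The correlations of that system are negligible at distance $R$. This is shown by the classical method of deducing decay from analyticity \cite{DIS,PL}.

We then let $\lambda$ increase from $0$ to $1$, keeping the density profile fixed. The resulting differential equation is the flow equation of Polchinski \cite{Po} (see also \cite{BK}) after a Legendre transform. In this form it is used in the hierarchical reference theory of Parola and Reatto \cite{PR} and in the work of Wetterich \cite{We}. Its advantage for us is that the chains of long bonds never appear. Apart from the mean field term, the right hand side is an integral against the Fourier transform of $J$. This transform has total variation $O(L^{-s})$, although $\|J\|_1$ is of order $L^{d-s}$.

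The main step is Theorem \ref{t:power}. By feeding the flow equation back into itself, we show that $p\ge2$ separated arguments cost a factor $L^{-ps}$. Each round uses derivatives of higher order, and Cauchy's estimate supplies them. The same count shows that only rings survive at order $L^{-ns}$. We evaluate the rings with a relative error that is a power of $R$ independent of $\eps$, and then choose $\eps$ small.

Section \ref{s:2} derives the flow equations. Section \ref{s:3} contains the power counting and the proof of Theorem \ref{t:main}. Examples and the consequences for the bridge function are collected in Section \ref{s:4}.

The letters $C,c_1,c_2,\dots$ stand for positive constants that may vary from line to line. They never depend on $\Lambda$, $L$, $\lambda$, $R$ or the wave vector $k$. We write $a\wedge b:=\min\{a,b\}$ and $e_k(x):=e^{ik\cdot x}$. The operator of convolution with $J$ is also denoted by $J$.

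\section{Flow equations}\label{s:2}

In this section and the next we fix a regular state. We first pass to infinite volume, and then change the independent variable from the external field to the density.

Let $u^{(n)}_\Lambda(\psi)$ be the truncated correlation functions of the system in Definition \ref{d:reg}. They are polynomials in the $\rho^{(j)}_\Lambda$. So they are holomorphic in $(t,\psi)$ and bounded by constants that depend only on $n$ and $M$. For $t$ near $0$ they are given by the Mayer expansion (see \cite[Section 4.4]{Ru})
\begin{equation}\label{e:mayer}
u^{(n)}_\Lambda=\sum_{N\ge n}\frac{z(t)^N}{(N-n)!}\int_{\Lambda^{N-n}}\sum_{\cal G}\prod_{ij\in{\cal G}}\big(e^{-\beta(t)\phi_{L,\lambda}(x_i-x_j)}-1\big)\prod_{i=1}^Ne^{\psi(x_i)}\,dx_{n+1}\cdots dx_N ,
\end{equation}
where ${\cal G}$ runs over the connected graphs on $\{1,\dots,N\}$. We use \eqref{e:mayer} only to identify Taylor coefficients at $t=0$.

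\begin{lemma}\label{l:limit}
Let $\Lambda_j\uparrow\R^d$, and let $\psi_j\to\psi$ pointwise, all these functions having supremum norm less than $\delta_0$. For every $t\in\Omega$, the functions $u^{(n)}_{\Lambda_j}(\psi_j)$ converge pointwise to a limit $u^{(n)}(\psi)$ that does not depend on the two sequences. The map $\psi\mapsto u^{(n)}(\psi)$ commutes with translations, and $u^{(n)}(\psi_j)\to u^{(n)}(\psi)$ pointwise. Moreover, for $f\in L^\infty$,
\begin{equation}\label{e:Du}
Du^{(n)}[f](x_1,\dots,x_n)=\sum_{i=1}^nf(x_i)\,u^{(n)}(x_1,\dots,x_n)+\int u^{(n+1)}(x_1,\dots,x_n,y)f(y)\,dy .
\end{equation}
\end{lemma}

\pf The factors $e^{-\beta(t)\phi_{L,\lambda}}-1$ are bounded by $C(1+|x|)^{-s}$ for $t$ near $0$, and every connected graph has a spanning tree. So each term of \eqref{e:mayer} converges, uniformly for $t$ near $0$, to the same term with $\Lambda=\R^d$. The $N$-th term is $O(t^N)$, and hence every Taylor coefficient at $t=0$ converges. Vitali's theorem now gives convergence on $\Omega$. The same reasoning, applied to the limits, gives the second sentence of the conclusion.

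Formula \eqref{e:Du} holds in finite volume by \eqref{e:mayer} and analytic continuation. By Cauchy's formula it passes to the limit when $f$ has compact support. Cauchy's estimate then shows that $u^{(n+1)}$ is integrable in its last variable, and general $f$ are reached by pointwise approximation. \qed

From now on $t=1$ unless stated otherwise. Write $P_\lambda(\psi):=u^{(1)}(\psi)$, suppressing $L$. This is a bounded holomorphic map from a ball of $L^\infty$ to $L^\infty$, and $P_1=P$ does not depend on $L$. For $\lambda=1$ and $\psi=0$ we have $u^{(2)}(x,y)=\rho^2h(x-y)$.

Let $\sK$ be the algebra of operators
$$
Tf(x)=a(x)f(x)+\int T(x,y)f(y)\,dy
$$
with a bounded kernel $T(x,y)$ that are bounded on both $L^1$ and $L^\infty$. Let $\|T\|$ be the larger of these two operator norms. They coincide if the kernel is symmetric. Put
$$
N_r(T):=\mathop{\rm ess\,sup}_{|x-y|\ge r}|T(x,y)|,\qquad\|T\|_\sK:=\|T\|+N_0(T).
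$$
If $|x-y|\ge r+r'$, then every point is at distance at least $r$ from $x$ or at least $r'$ from $y$. Therefore
\begin{equation}\label{e:jump}
N_{r+r'}(ST)\le N_r(S)\|T\|+\|S\|N_{r'}(T)\qquad\hbox{for }r,r'\ge0 .
\end{equation}
By \eqref{e:Du}, $DP_\lambda(\psi)$ is a symmetric element of $\sK$, with $a=P_\lambda(\psi)$ and kernel $u^{(2)}$.

The next lemma extends the positivity of the compressibility \cite{DF,Gi} to all wave vectors.

\begin{lemma}\label{l:pos}
We have $\rho>0$ and $\chi>0$. There is a function $c\in L^1$ that solves \eqref{e:OZ}, and the inverse of $G_*:=DP_1(0)$ is $f\mapsto\rho^{-1}f-c*f$.
\end{lemma}

\pf Let $\gamma$ be the random configuration of the real system in $\Lambda$ with parameters $z,\beta,\phi$. Put $g:=1-e^{-v}$ and $r(x):=z\prod_{y\in\gamma}(1-g(x-y))$. By \eqref{e:Z},
\begin{equation}\label{e:gnz}
\E\sum_{x\in\gamma}Y(x,\gamma\setminus\{x\})=\int_\Lambda\E\big[r(x)Y(x,\gamma)\big]dx\qquad\hbox{for }Y\ge0 .
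\end{equation}
In particular $\rho^{(1)}_\Lambda(x)=\E\,r(x)$ and $\rho^{(2)}_\Lambda(x,y)=(1-g(x-y))\E[r(x)r(y)]$. Since $r(x)\ge z(1-\sum_{y\in\gamma}|g(x-y)|)$, we get $\rho\ge z(1-\rho\|g\|_1)$ in the limit, and so $\rho>0$. Expanding the product and using $\rho^{(n)}_\Lambda\le M^n$ gives
$$
\E\,r(x)^2\le z^2\exp\big(M\|(1-g)^2-1\|_1\big).
$$
For real $f\in C_c(\Lambda)$, let $X:=\sum_{x\in\gamma}f(x)$ and $X':=X-\int fr\,dx$. Then \eqref{e:gnz} gives $\E X'=0$, $\E[XX']=\int\rho^{(1)}_\Lambda f^2$ and
$$
\E[X'^2]=\int\rho_\Lambda^{(1)}f^2+\iint g(x-y)f(x)f(y)\E[r(x)r(y)]\,dxdy\le C\|f\|_2^2 .
$$
Hence ${\rm Var}\,X\ge(\int\rho^{(1)}_\Lambda f^2)^2/(C\|f\|_2^2)$. In the limit, $\la f,G_*f\ra\ge C^{-1}\rho^2\|f\|_2^2$. So the multiplier $\rho+\rho^2\widehat h$ of $G_*$, which is real, even and continuous, is bounded below by a positive constant. Its value at the origin is $\chi$. As $h\in L^1$, Wiener's lemma completes the proof. \qed

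Put $\ell:=L^{-s}$. By \eqref{e:tail}, the derivatives of $L^sJ(L\,\cdot)$ up to order $d+1$ are bounded in $L^1$. Hence $J=\int e_k\,m(dk)$ for an even signed measure $m$, and
\begin{equation}\label{e:m}
\int(1+L|k|)^{1/2}\,|m|(dk)\le C\ell,\qquad\|J\|_\infty\le C\ell,\qquad\|J\|_1\le CL^{d-s}.
\end{equation}
Integrals in $k$ of $L^\infty$-valued functions are understood after pairing with $L^1$.

\begin{lemma}\label{l:flow}
For $\|\psi\|_\infty<\delta_0/2$, the map $(\lambda,\psi)\mapsto P_\lambda(\psi)$ is of class $C^1$, and
\begin{equation}\label{e:flowP}
\partial_\lambda P_\lambda=-DP_\lambda[J*P_\lambda]-\frac12\int D^2P_\lambda[e_k,e_{-k}]\,m(dk).
\end{equation}
In particular, $\|P_\lambda(\psi)-P_1(\psi)\|_\infty\le CL^{d-s}$.
\end{lemma}

\pf Since $J(0)=0$,
$$
\partial_\lambda(\beta H)=\sum_{i<j}J(x_i-x_j)=\frac12\int\sum_ie_k(x_i)\sum_je_{-k}(x_j)\,m(dk).
$$
Differentiation in $\psi$ in the direction $e_k$ multiplies the integrand of \eqref{e:Z} by $\sum_ie_k(x_i)$. So both $Y=Z_\Lambda$ and $Y=Z_\Lambda\rho^{(1)}_\Lambda(x)$ satisfy
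$$
\partial_\lambda Y=-\frac12\int D^2Y[e_k,e_{-k}]\,m(dk).
$$
We have $DZ_\Lambda[f]=Z_\Lambda\int_\Lambda\rho_\Lambda^{(1)}f$, and $m$ is even. It follows that $\rho^{(1)}_\Lambda$, extended by zero, satisfies \eqref{e:flowP} on $\Lambda$. Integrate in $\lambda$ and let $\Lambda\uparrow\R^d$. Lemma \ref{l:limit} and Cauchy's formula give the integrated form of \eqref{e:flowP}.

On any ball of radius less than $\delta_0$, the right hand side of \eqref{e:flowP} is $O(L^{d-s})$ by \eqref{e:m}. Thus $P_\lambda$ is Lipschitz in $\lambda$ there. By Cauchy's estimate so are its derivatives in $\psi$, and hence so is the right hand side of \eqref{e:flowP}. \qed

We can now take the density as the independent variable.

\begin{thm}\label{t:flow}
There are $\delta_1\in(0,\rho/2)$ and $L_1$ such that, for $L\ge L_1$ and $\lambda\in[0,1]$, the map $P_\lambda$ has a holomorphic local inverse $\Psi_\lambda$ on $\{\|\varrho-\rho\|_\infty<\delta_1\}$, with $\|\Psi_\lambda\|_\infty\le\delta_0/4$ and $\Psi_1(\rho)=0$. The operators
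$$
G_\lambda(\varrho):=DP_\lambda(\Psi_\lambda(\varrho))\qquad\hbox{and}\qquad\Gamma_\lambda(\varrho):=D\Psi_\lambda(\varrho)=G_\lambda(\varrho)^{-1}
$$
are symmetric and uniformly bounded in $\sK$. With $\Phi_\lambda(\varrho):=\Psi_\lambda(\varrho)-\lambda J*\varrho$ and $w_k:=G_\lambda e_k$, we have
\begin{equation}\label{e:flowPhi}
\partial_\lambda\Phi_\lambda=-\frac12\int D^2\Psi_\lambda[w_k,w_{-k}]\,m(dk).
\end{equation}
On every ball about $\rho$ of radius less than $\delta_1$,
\begin{equation}\label{e:close}
\|\Gamma_\lambda-\Gamma_0-\lambda J\|_\sK\le C\ell,\qquad\|\Gamma_\lambda-\Gamma_1\|+\|G_\lambda-G_1\|\le CL^{d-s}.
\end{equation}
\end{thm}

\pf By Lemma \ref{l:flow} and Cauchy's estimate, there are $\delta'\le\delta_0/4$ and $L_1$ such that $\|G_*^{-1}\|\,\|DP_\lambda(\psi)-G_*\|\le1/2$ for $\|\psi\|_\infty\le\delta'$ and $L\ge L_1$. If $\delta_1$ is small and $L_1$ is large, then
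$$
\psi\mapsto\psi-G_*^{-1}(P_\lambda(\psi)-\varrho)
$$
is a contraction of this ball. Its fixed point $\Psi_\lambda(\varrho)$ is holomorphic in $\varrho$ and $C^1$ in $\lambda$. The Neumann series shows that $\Gamma_\lambda$ is the sum of a multiplication operator and an integral operator, with $\|\Gamma_\lambda\|\le C$. It is symmetric because $G_\lambda$ is. Write $G_\lambda=\varrho+K$, where $K$ has the bounded kernel $u^{(2)}$. Then
\begin{equation}\label{e:Gam}
\Gamma_\lambda=\varrho^{-1}-\Gamma_\lambda K\varrho^{-1},
\end{equation}
so the kernel of $\Gamma_\lambda$ is bounded.

Differentiating $P_\lambda(\Psi_\lambda(\varrho))=\varrho$ once in $\lambda$, and then twice in $\varrho$, we find
$$
\partial_\lambda\Psi_\lambda=-\Gamma_\lambda\partial_\lambda P_\lambda,\qquad\Gamma_\lambda D^2P_\lambda[e_k,e_{-k}]=-D^2\Psi_\lambda[w_k,w_{-k}].
$$
Thus \eqref{e:flowP} becomes \eqref{e:flowPhi}. One more derivative in $\varrho$ gives
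$$
\partial_\lambda(\Gamma_\lambda-\lambda J)=\int\Big(D\Gamma_\lambda[w_k]\,G_\lambda\,D\Gamma_\lambda[w_{-k}]-\frac12D^2\Gamma_\lambda[w_k,w_{-k}]\Big)m(dk).
$$
The integrand is bounded in $\sK$ by Cauchy's estimate. This proves the first bound in \eqref{e:close}. The second follows from it, \eqref{e:m} and the resolvent identity. \qed

All later estimates are meant to hold uniformly on each ball about $\rho$ of radius less than $\delta_1$. With this convention, Cauchy's estimate lets us differentiate any of them in bounded directions.

For $g_1\in L^1\cap L^\infty$ and $g_2,\dots,g_p\in L^\infty$, define
$$
F_\lambda[g_1,\dots,g_p]:=\big\la g_1,D^{p-1}\Phi_\lambda[g_2,\dots,g_p]\big\ra .
$$
Suppose that all the $g_i$ are in $L^1\cap L^\infty$. For a nonempty set $A\subset\{1,\dots,p\}$, write $g_A=(g_i)_{i\in A}$ and $\Gamma^A:=D^{|A|}\Gamma_\lambda[g_A]$. If $i\in A$ and $U\in L^\infty$, then $\Gamma^AU=D^{|A|}\Gamma_\lambda[g_{A\setminus\{i\}},U]\,g_i$, and the operator acting on $g_i$ is a symmetric element of $\sK$. Hence $\Gamma^AU\in L^1\cap L^\infty$. Since $\Psi_\lambda-\Phi_\lambda$ is linear, we also get
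\begin{equation}\label{e:dual}
\la f,\Gamma^AU\ra=F_\lambda[g_A,U,f]\qquad\hbox{for }f,U\in L^\infty .
\end{equation}
In particular,
$$
\la g_1,D^2\Psi_\lambda[w_k,w_{-k}]\ra=\la w_{-k},\Gamma^{\{1\}}w_k\ra=-\la e_{-k},DG_\lambda[g_1]e_k\ra .
$$
Insert this into \eqref{e:flowPhi} and differentiate in the directions $g_2,\dots,g_p$. The formula for the derivatives of $G_\lambda=\Gamma_\lambda^{-1}$ yields
\begin{equation}\label{e:ring}
\partial_\lambda F_\lambda[g_1,\dots,g_p]=\frac12\int\sum_{(A_1,\dots,A_j)}(-1)^j\big\la w_{-k},\Gamma^{A_j}G_\lambda\Gamma^{A_{j-1}}\cdots G_\lambda\Gamma^{A_1}w_k\big\ra\,m(dk).
\end{equation}
The sum is over all ordered partitions of $\{1,\dots,p\}$ into nonempty sets.

\section{Estimates for direct correlation functions}\label{s:3}

This section is devoted to the proof of Theorem \ref{t:main}. We fix $\eps\in(0,1)$, let $R$ be large, and take $L=R^{1-\eps}$. A quantity is \emph{negligible} if it is $O(R^{-N})$ for every $N$. Functions are \emph{separated} if they are carried by sets at mutual distances at least $\kappa R$, where $\kappa>0$ is fixed. Constants may depend on $\eps$, $\kappa$ and the number of functions involved.

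\begin{lemma}\label{l:base}
Let $p\ge2$, and let $g_1,\dots,g_p\in L^1\cap L^\infty$ be carried by disjoint sets $S_1,\dots,S_p$, with $\|g_i\|_1\le1$. Then $|F_\lambda[g_1,\dots,g_p]|\le C$. If the $g_i$ are separated, then $F_0[g_1,\dots,g_p]$ is negligible. Moreover, $N_{\kappa R}(G_0)$ and $N_{\kappa R}(\Gamma_0)$ are negligible.
\end{lemma}

\pf For $I\subset\{1,\dots,p\}$, put $S_I:=\bigcup_{i\in I}S_i$ and
$$
\|f\|_I:=\inf\big\{\|f'\|_\infty+\|f''\|_1:\ f=f'+f'',\ f''\in L^1\cap L^\infty,\ f''=0\hbox{ off }S_I\big\}.
$$
Call an $N$-linear map $T$ on $L^\infty$ \emph{tame} if
$$
\|T[f_1,\dots,f_N]\|_{I_1\cup\dots\cup I_N}\le C\prod_{j}\|f_j\|_{I_j}
$$
for all disjoint, possibly empty, sets $I_j$. Call a tame map \emph{local} if, for every $\kappa>0$, the constant becomes negligible when $T[f_1,\dots,f_N]$ is restricted to a set at distance at least $\kappa R$ from the support of one of the $f_j$. Both properties are preserved under composition. For locality, this is seen by splitting the intermediate function at half the distance.

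Repeated differentiation of $P_\lambda(\Psi_\lambda(\varrho))=\varrho$ expresses $D^{p-1}\Psi_\lambda$ as a finite sum of compositions of $\Gamma_\lambda$ and derivatives of $P_\lambda$. Operators bounded in $\sK$, such as $\Gamma_\lambda$ and $J$, are tame. Also $|\la g_1,f\ra|\le\|\1_{S_1}f\|_{\{2,\dots,p\}}$. So the claims about $F_\lambda$ follow if we show that $D^NP_\lambda$ is tame and that $D^NP_0$ and $\Gamma_0$ are local.

Write $f_j=f_j'+f_j''$ as above, without enlarging supports, and expand $D^NP_\lambda[f_1,\dots,f_N]$. The $f_j''$ are carried by disjoint sets. By \eqref{e:Du}, the result is therefore a finite sum of terms of the form $b(x)$ or $f''_j(x)b(x)$, where
$$
b(x)=\int D^{|A'|}u^{(1+|A''|)}[f'_{A'}]\big(x,(y_i)_{i\in A''}\big)\prod_{i\in A''}f''_i(y_i)\,dy_i .
$$
Here $A'$ and $A''$ partition all the indices in the first case, and all except $j$ in the second. By Cauchy's estimate,
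\begin{equation}\label{e:b}
|b(x)|\le C\prod_{i\in A'}\|f_i'\|_\infty\prod_{i\in A''}\|f''_i\|_1\qquad\hbox{for all }t\in\Omega .
\end{equation}
Thus $D^NP_\lambda$ is tame.

Now let $\lambda=0$, and suppose that one of the functions occurring in $b$ is supported at distance at least $r$ from $x$. All edges in \eqref{e:mayer} have length at most $L$, so only graphs with at least $r/L$ vertices contribute to $b(x)$. As a function of $t$, with $\psi$ fixed, $b(x)$ therefore vanishes to order at least $r/L$ at $t=0$. By the Schwarz lemma, \eqref{e:b} improves by a factor $2^{-r/L}$ on a fixed disc about $0$. By the two-constants theorem, it improves by a factor $e^{-c_1r/L}$ at $t=1$. Since $R/L=R^\eps$, the map $D^NP_0$ is local. The same argument gives
\begin{equation}\label{e:G0}
|G_0(x,y)|\le Ce^{-c_1|x-y|/L}.
\end{equation}

For $\Gamma_0$ we use the conjugation method of Combes and Thomas \cite{CT}. Let $f$ be real and bounded, with Lipschitz constant at most $R^{-1+\eps/2}$. Using $\|G_0\|\le C$ for $|x-y|\le R^{1-3\eps/4}$ and \eqref{e:G0} elsewhere, we get
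$$
\|e^fG_0e^{-f}-G_0\|\le CR^{-\eps/4},\qquad N_0(e^fG_0e^{-f})\le C .
$$
Hence $\|e^f\Gamma_0e^{-f}\|\le C$ for large $R$, and then $N_0(e^f\Gamma_0e^{-f})\le C$ by \eqref{e:Gam}. Optimizing over $f$ gives $|\Gamma_0(x,y)|\le C\exp(-R^{-1+\eps/2}|x-y|)$. So $\Gamma_0$ is local, and the last assertion of the lemma holds as well. \qed

A bounded multilinear form on $L^1(S_1)\times\dots\times L^1(S_n)$ is given by a bounded kernel. So Lemma \ref{l:base} shows in particular that \eqref{e:cn} defines a function $c^{(n)}$ almost everywhere.

Put $\sigma:=4\delta=\frac{s-d}2\wedge\frac14$.

\begin{lemma}\label{l:first}
We have $N_{\kappa R}(G_\lambda)+N_{\kappa R}(\Gamma_\lambda)\le C\ell$. Moreover, for $\|U\|_\infty\le1$,
\begin{equation}\label{e:decay}
|G_1(x,y)|+|D\Gamma_1[U](x,y)|\le C(1+|x-y|)^{-d-\sigma}.
\end{equation}
\end{lemma}

\pf By \eqref{e:m} and \eqref{e:close}, the kernel of $\Gamma_\lambda-\Gamma_0$ is $O(\ell)$. By \eqref{e:Gam}, this operator has no multiplication part. Hence the kernel of
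\begin{equation}\label{e:res}
G_\lambda-G_0=-G_\lambda(\Gamma_\lambda-\Gamma_0)G_0
\end{equation}
is $O(\ell)$ too, and the first claim follows from Lemma \ref{l:base}. The operators $G_1$ and $\Gamma_1$ do not depend on $L$. Applying the first claim with $(1-\eps)s=d+\sigma$, we get $N_R(G_1)+N_R(\Gamma_1)\le CR^{-d-\sigma}$ for large $R$. Cauchy's estimate gives \eqref{e:decay}. \qed

We turn to the power counting. Let $\nu(1):=0$ and $\nu(p):=p$ for $p\ge2$. For an integer $q\ge0$, consider the following statement.

\begin{description}
\item{${\bf H}(q)$:} For all $p\ge1$ and $N\ge0$, all separated $g_1,\dots,g_p\in L^1\cap L^\infty$ (with any fixed $\kappa$), and all $f_1,\dots,f_N\in L^\infty$,
$$
|F_\lambda[g_1,\dots,g_p,f_1,\dots,f_N]|\le C\,\ell^{\,\nu(p)\wedge q}\prod_i\|g_i\|_1\prod_j\|f_j\|_\infty .
$$
\end{description}

By Cauchy's estimate, it is enough to check this for $N=0$. The case $p=1$ holds because $\Phi_\lambda$ is bounded.

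Fix $g_1,\dots,g_p\in L^1\cap L^\infty$ with $\|g_i\|_1\le1$, carried by sets $S_i$ at mutual distances at least $\kappa R$. We write $U\in\sO(\emptyset)$ if $\|U\|_\infty\le C$. For nonempty $I\subset\{1,\dots,p\}$ and $U\in L^1\cap L^\infty$, we write $U\in\sO(I)$ if
$$
\|U\|_1\le C\,\ell^{\,(|I|-1)\wedge q}
$$
and, for every $\kappa'>0$,
$$
|U|\le C(\kappa')\,\ell^{\,|I|\wedge q}\quad\hbox{a.e. on }\{{\rm dist}(\cdot,S_I)\ge\kappa'R\}.
$$

\begin{lemma}\label{l:chain}
Assume ${\bf H}(q)$. Let $U\in\sO(I)$, and let $A$ be nonempty and disjoint from $I$.

\noindent{\rm (a)} We have $G_\lambda U\in\sO(I)$ and $\Gamma^AU\in\sO(I\cup A)$.

\noindent{\rm (b)} Suppose that $q\ge p+1$. If $|A|\ge2$, or if $I\ne\emptyset$ and $U$ vanishes on $\{{\rm dist}(\cdot,S_I)\ge\kappa R/3\}$, then $\ell^{-1}\Gamma^AU\in\sO(I\cup A)$.
\end{lemma}

\pf The operator $G_\lambda$ is bounded on $L^1$ and on $L^\infty$. To bound $G_\lambda U$ at distance $\kappa'R$ from $S_I$, split $U$ at distance $\kappa'R/2$ from $S_I$. The outer part is $O(\ell^{|I|\wedge q})$ in $L^\infty$. By Lemma \ref{l:first}, the inner part contributes at most $C\ell\|U\|_1$. Thus $G_\lambda U\in\sO(I)$.

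For $\kappa'\le\kappa$, write $U=U'+\sum_{i\in I}U_i$, where $U_i$ is the restriction of $U$ to $\{{\rm dist}(\cdot,S_i)<\kappa'R/3\}$. Then
$$
\|U'\|_\infty\le C\ell^{|I|\wedge q},\qquad\|U_i\|_1\le C\ell^{(|I|-1)\wedge q},
$$
and each $U_i$ is separated from the functions in $g_A$. We now apply ${\bf H}(q)$ to the right hand side of \eqref{e:dual}. We count $U'$ as a bounded argument and $U_i$ as a separated one, and use $(a\wedge q)+(b\wedge q)\ge(a+b)\wedge q$.

Taking $\kappa'=\kappa$ and testing against all $f$ with $\|f\|_\infty\le1$, we obtain
\begin{equation}\label{e:L1}
\|\Gamma^AU'\|_1\le C\ell^{(|I|+\nu(|A|))\wedge q},\qquad\|\Gamma^AU_i\|_1\le C\ell^{(|I|+|A|)\wedge q}.
\end{equation}
Next let $f\in L^1\cap L^\infty$ have $\|f\|_1\le1$ and be supported at distance at least $\kappa'R$ from $S_{I\cup A}$. Then there are $|A|+1$ separated arguments in $F_\lambda[g_A,U',f]$, and $|A|+2$ in $F_\lambda[g_A,U_i,f]$. Hence
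\begin{equation}\label{e:Linf}
|\Gamma^AU|\le C\ell^{(|I|+|A|+1)\wedge q}\quad\hbox{a.e. on }\{{\rm dist}(\cdot,S_{I\cup A})\ge\kappa'R\}.
\end{equation}
Since $\nu(|A|)\ge|A|-1$, the bounds \eqref{e:L1} and \eqref{e:Linf} prove (a). Under the assumptions of (b), either $\nu(|A|)=|A|$, or $U'=0$ in \eqref{e:L1}. In both cases every bound has a spare factor $\ell$. \qed

\begin{thm}\label{t:power}
The statement ${\bf H}(q)$ holds for every $q\ge0$.
\end{thm}

\pf Lemma \ref{l:base} gives ${\bf H}(0)$. Assume ${\bf H}(q)$, and let $p\ge2$. We have $w_{\pm k}\in\sO(\emptyset)$. By Lemma \ref{l:chain}(a),
$$
\Gamma^{A_j}G_\lambda\cdots G_\lambda\Gamma^{A_1}w_k\in\sO(\{1,\dots,p\})
$$
for every ordered partition. So the integrand in \eqref{e:ring} is $O(\ell^{(p-1)\wedge q})$. By \eqref{e:m}, $\partial_\lambda F_\lambda[g_1,\dots,g_p]=O(\ell^{p\wedge(q+1)})$. Since $F_0[g_1,\dots,g_p]$ is negligible, ${\bf H}(q+1)$ follows. \qed

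It remains to evaluate the leading terms. For the rest of the section we fix $n\ge2$ and take
$$
\varrho\equiv\rho,\qquad p=n,\qquad q=n+1,\qquad\eps=\frac\sigma{4ns},\qquad\tau:=R^{-\sigma/2}.
$$
With these choices,
\begin{equation}\label{e:tau}
\max\big\{\ell,\ L^{d-s},\ R^{-1/2},\ (\sqrt R/L)^{1/2}\big\}\le\tau,\qquad\tau\ell^n=R^{-ns-\delta}.
\end{equation}
Let $x_1,\dots,x_n$ be points at mutual distances at least $R$. Let $g_i$ be a bounded probability density carried by $S_i:=B(x_i,1)$, so that we may take $\kappa=1/2$. Put
$$
B_i:=B(x_i,\sqrt R),\qquad v_{ij}:=v(x_i-x_j),\qquad\Gamma^i:=\Gamma^{\{i\}} .
$$
Note that $|v_{ij}|\le C\ell$. The operator $G_1=G_*$ is convolution with a signed measure of total mass $\chi$. By \eqref{e:decay}, the variation of this measure outside $B(0,\sqrt R)$ is $O(\tau)$.

\begin{lemma}\label{l:G}
For $i\ne j$,
\begin{equation}\label{e:Gfar}
G_\lambda(y,y')=-\lambda\chi^2v_{ij}+O(\tau\ell)\qquad\hbox{for a.e. }(y,y')\in B_j\times B_i .
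\end{equation}
Moreover, with $\tau_k:=\tau+(|k|\sqrt R)^{1/2}$,
\begin{equation}\label{e:w}
w_k=\chi e_k(x_i)+O(\tau_k)\quad\hbox{on }B_i,\qquad\int\tau_k\,|m|(dk)\le C\tau\ell .
\end{equation}
\end{lemma}

\pf Let $Q:=\Gamma_\lambda-\Gamma_0-\lambda J=D\Phi_\lambda-D\Phi_0$. By \eqref{e:res},
$$
G_\lambda=G_0-G_\lambda QG_0-\lambda G_\lambda JG_0 .
$$
The first term has a negligible kernel on $B_j\times B_i$. We have $\|Q\|\le C\ell$ by \eqref{e:close}, and $N_{R/6}(Q)\le C\ell^2$ by Theorem \ref{t:power}. So \eqref{e:jump} and Lemma \ref{l:first} give $N_{R/2}(G_\lambda QG_0)\le C\ell^2$.

In the last term, replace $G_\lambda$ and $G_0$ by $G_1$, and then discard the part of each $G_1$ of range more than $\sqrt R$. As $\|J\|_\infty\le C\ell$, this changes the kernel by $O(\tau\ell)$. Now $J$ is evaluated within distance $4\sqrt R$ of $x_j-x_i$, where it equals $v_{ij}+O(R^{-s-1/2})$. This proves \eqref{e:Gfar}.

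The same two replacements in $w_k=G_\lambda e_k$ give the first part of \eqref{e:w}. The second part follows from \eqref{e:m} and \eqref{e:tau}. \qed

\begin{lemma}\label{l:vertex}
Let $\tau'\ge\tau$. Suppose that $U,W\in L^\infty$ and $b,b'\in\C$ are all $O(1)$, and that $U=b+O(\tau')$ and $W=b'+O(\tau')$ on $B_i$. Then
\begin{align}
\la W,\Gamma^iU\ra&=-\theta\chi^{-2}\,bb'+O(\tau'),\label{e:v1}\\
G_\lambda\Gamma^iU&=\lambda\theta v_{ij}\,b+O(\tau'\ell)\qquad\hbox{a.e. on }B_j,\ j\ne i .\label{e:v2}
\end{align}
\end{lemma}

\pf Let $V:=\Gamma^iU=D\Gamma_\lambda[U]g_i$. By \eqref{e:close}, $\|D\Gamma_\lambda[U]-D\Gamma_1[U]\|\le C\tau$. Together with \eqref{e:decay}, this gives
\begin{equation}\label{e:conc}
\|V\|_1\le C,\qquad\|V\1_{B_i^c}\|_1\le C\tau .
\end{equation}
The same bounds hold for $\Gamma^i1$. By \eqref{e:dual},
$$
\int V=\la U,\Gamma^i1\ra=b\,\la1,\Gamma^i1\ra+O(\tau')=b\,\la g_i,D^2\Psi_1[1,1]\ra+O(\tau').
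$$
The map $\Psi_1$ takes constants to constants, and its derivative along constants is $1/\chi$. Hence $D^2\Psi_1[1,1]=\partial(1/\chi)/\partial\rho=-\theta\chi^{-2}$. So $\int V=-\theta\chi^{-2}b+O(\tau')$, and \eqref{e:v1} follows from \eqref{e:conc}.

For \eqref{e:v2}, split $V$ into three parts. By \eqref{e:Gfar}, the part on $B_i$ contributes $\lambda\theta v_{ij}b+O(\tau'\ell)$. By \eqref{e:conc} and Lemma \ref{l:first}, the part on $B(x_i,R/4)\setminus B_i$ contributes $O(\tau\ell)$. The rest of $V$ is $O(\ell^2)$ in $L^\infty$, by \eqref{e:Linf} with $I=\emptyset$. \qed

\noindent{\bf Proof of Theorem \ref{t:main}.} Consider \eqref{e:ring} with $p=n$. If some block of the partition has at least two elements, then by Lemma \ref{l:chain} the corresponding term of the integrand is $O(\ell^n)$, and hence $O(\tau\ell^{n-1})$.

The other terms are indexed by the $n!$ orderings of $\{1,\dots,n\}$. We treat the natural ordering. Put $U_0:=w_k$ and $U_j:=G_\lambda\Gamma^jU_{j-1}$, so that $U_j\in\sO(\{1,\dots,j\})$. We claim that, for $0\le j\le n-1$,
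\begin{equation}\label{e:ind}
U_j=b_j+O(\tau_k\ell^j)\quad\hbox{on }B_{j+1},\qquad\hbox{where }b_j:=\chi e_k(x_1)\prod_{i=1}^j\lambda\theta v_{i,i+1}=O(\ell^j).
\end{equation}
For $j=0$ this is \eqref{e:w}. Assume it for some $j$. Let $U_j'$ be the restriction of $U_j$ to the points at distance at least $R/6$ from $S_1\cup\dots\cup S_j$, with $U_0'=U_0$. Then $\|U'_j\|_\infty\le C\ell^j$, and by Lemma \ref{l:chain}(b),
$$
\Gamma^{j+1}U_j=\Gamma^{j+1}U_j'+V',\qquad\ell^{-1}V'\in\sO(\{1,\dots,j+1\}).
$$
If $j\le n-2$, then $G_\lambda V'=O(\ell^{j+2})$ on $B_{j+2}$. Applying \eqref{e:v2} to $\ell^{-j}U_j'$, we get \eqref{e:ind} for $j+1$.

For $j=n-1$ we have $\|V'\|_1\le C\ell^n$. Applying \eqref{e:v1} to $\ell^{1-n}U_{n-1}'$ and $W=w_{-k}$, we obtain
$$
\la w_{-k},\Gamma^nU_{n-1}\ra=-\lambda^{n-1}\theta^n\,e_k(x_1-x_n)\prod_{i=1}^{n-1}v_{i,i+1}+O(\tau_k\ell^{n-1}).
$$
Integration against $m$ turns $e_k(x_1-x_n)$ into $J(x_1-x_n)=v_{1n}$, which closes the ring. Each element of ${\cal C}_n$ arises from $n$ orderings. In view of \eqref{e:w}, it follows that
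$$
\partial_\lambda F_\lambda[g_1,\dots,g_n]=-n\lambda^{n-1}\frac{(-\theta)^n}2\sum_{\pi\in{\cal C}_n}\prod_{i=1}^nv_{i,\pi(i)}+O(\tau\ell^n).
$$
We integrate over $\lambda\in[0,1]$ and use Lemma \ref{l:base} and \eqref{e:tau}:
\begin{equation}\label{e:final}
-F_1[g_1,\dots,g_n]=\frac{(-\theta)^n}2\sum_{\pi\in{\cal C}_n}\prod_{i=1}^nv_{i,\pi(i)}+O(R^{-ns-\delta}).
\end{equation}
On $S_1\times\dots\times S_n$, the kernel of $-F_1$ is $c^{(n)}$ if $n\ge3$, and it is $(c+v)(y_1-y_2)$ if $n=2$. The densities $g_i$ are arbitrary. So by Lebesgue's differentiation theorem, this kernel is given by the right hand side of \eqref{e:final} almost everywhere on $S_1\times\dots\times S_n$. Finally, moving each $x_i$ within $S_i$ changes the main term by $O(R^{-ns-1})$. This proves \eqref{e:main2} and \eqref{e:mainn}. \qed

\section{Applications}\label{s:4}

We now apply Theorem \ref{t:main} to the bridge function, to repulsive gases and to the Lennard-Jones gas. We begin with two sufficient conditions for regularity. Put
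$$
C_\phi(\beta):=\int|e^{-\beta\phi}-1|\,dx .
$$
Part (i) below is essentially the theorem of Michelen and Perkins \cite{MP}. We include a version of their argument because we need bounds that are uniform in $L$ and $\lambda$.

\begin{prop}\label{p:reg}
Assume \eqref{e:tail} and \eqref{e:stab}. The state $(z,\beta)$ is regular in each of the following cases:
\begin{description}
\item{\rm (i)} $\phi\ge0$ and $z\,C_\phi(\beta)<e$;
\item{\rm (ii)} $z\,C_\phi(\beta)<e^{-2\beta B-1}$.
\end{description}
\end{prop}

\pf In both cases we take $z(t)=tz$, $\beta(t)=\beta$, a thin neighborhood $\Omega$ of $[0,1]$, and a small $\delta_0$. Put $g:=1-e^{-\beta\phi_{L,\lambda}}$. Then $\|g\|_1\le C_\phi(\beta)$.

(i) Fix $a\in(zC_\phi(\beta),e)$, and choose $\alpha>0$ with $2a\alpha<\pi/2$ and $\cos(2a\alpha)>a/e$. The set
$$
K:=\{\xi+i\xi':\ 0\le\xi\le2,\ \xi'^2\le\alpha^2\xi\}
$$
is compact and convex, and contains $0$ and $1$. If $\xi+i\xi'\in K$ and $\omega=e^{-a(\xi+i\xi')}$, then $0<{\rm Re}\,\omega\le1$ and
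$$
({\rm Im}\,\omega)^2\le a^2\alpha^2\xi e^{-2a\xi}\le\alpha^2(a/e)e^{-a\xi}<\alpha^2\,{\rm Re}\,\omega .
$$
So there is a compact neighborhood $K'$ of $aK$ such that $K'':=\exp(-K')$ lies in the interior of $K$. Let ${\cal D}$ be a thin, closed, convex neighborhood of $[0,z]$. By the convexity of $K$, we can choose it so that $\int_\Lambda g(y-x)\zeta(y)f(y)\,dy\in K'$ whenever $\zeta$ takes values in ${\cal D}$ and $f$ takes values in $K$.

Fix $\Lambda$, and put $r_\zeta(x):=Z_\Lambda\big(\zeta(1-g(\cdot-x))\big)/Z_\Lambda(\zeta)$. Call $t\in[0,1]$ good if $Z_\Lambda(\zeta)\ne0$ and $r_\zeta$ takes values in $K$, for every $\zeta$ with values in $t{\cal D}$. Clearly $0$ is good. Let $t$ be good, and note that $t{\cal D}$ is stable under multiplication by numbers in $[0,1]$. The derivative of $\log Z_\Lambda$ at $\zeta$ in the direction $f$ is $\int_\Lambda fr_\zeta$. Hence, with $\zeta_u:=\zeta(1-ug(\cdot-x))$,
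\begin{align*}
r_\zeta(x)&=\exp\Big(-\int_\Lambda g(y-x)\zeta(y)\int_0^1r_{\zeta_u}(y)\,du\,dy\Big)\in K'',\\
|Z_\Lambda(\zeta)|&=\Big|\exp\int_0^1\!\!\int_\Lambda\zeta\,r_{u\zeta}\,dy\,du\Big|\ge e^{-C|\Lambda|}.
\end{align*}
Since $Z_\Lambda$ is Lipschitz on bounded subsets of $L^\infty$, there is $c_1>0$, independent of $t$, such that $(t+c_1)\wedge1$ is good. (This constant alone may depend on $\Lambda$.) Therefore $1$ is good. Finally, $\rho^{(n)}_\Lambda(x_1,\dots,x_n)$ is the product of $e^{-\beta H(x_1,\dots,x_n)}\prod_i\zeta(x_i)$ and $n$ ratios of the form $r_{\zeta'}(x_i)$, with $\zeta'$ taking values in ${\cal D}$. So it is bounded by $M^n$.

(ii) This is the Kirkwood-Salsburg estimate of \cite[Section 4.2]{Ru}, which uses only the modulus of the activity; see also \cite{PU} for complex, position-dependent activities. On sequences normed by $\sup_nC_\phi(\beta)^n\|\rho^{(n)}\|_\infty$, the Kirkwood-Salsburg operator has norm at most $\|\zeta\|_\infty e^{2\beta B+1}C_\phi(\beta)$. If this number is at most $c_2<1$, then $Z_\Lambda\ne0$ and $|\rho^{(n)}_\Lambda|\le(1-c_2)^{-1}C_\phi(\beta)^{-n}$. \qed

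\subsection{The bridge function}

The bridge function is defined by
$$
{\cal B}:=\log(1+h)+\beta\phi-h+c .
$$
It is the term that the hypernetted chain approximation neglects; see \cite{HM}. Recall that $\beta\mu=\log z$ up to a function of $\beta$ alone.

\begin{thm}\label{t:bridge}
Under the assumptions of Theorem \ref{t:main}, put $\Theta:=\rho^2\beta\,\partial^2\mu/\partial\rho^2$. For almost every $x$ with $|x|$ large,
\begin{align*}
c(x)+\beta\phi(x)&=\frac{\Theta^2}2\,h(x)^2+O(|x|^{-2s-\delta}),\\
{\cal B}(x)&=\frac{\Theta^2-1}2\,h(x)^2+O(|x|^{-2s-\delta}).
\end{align*}
\end{thm}

\pf Taking $\lambda=1$ in \eqref{e:Gfar} gives $h=-(\chi/\rho)^2v+O(|x|^{-s-\delta})$. Also $\Theta=\rho^2\,\partial(1/\chi)/\partial\rho=-\theta(\rho/\chi)^2$. Hence $\Theta^2h^2=\theta^2v^2+O(|x|^{-2s-\delta})$, and the first formula follows from \eqref{e:main2}. For the second, use $\log(1+h)-h=-h^2/2+O(|x|^{-3s})$. \qed

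\subsection{Repulsive gases}

Suppose that $\phi\ge0$ satisfies \eqref{e:tail} and is not zero almost everywhere. The soft sphere potentials $|x|^{-s}$ with $s>d$ are examples, with or without a hard core. For such potentials the radius of convergence of the Mayer series is at most $1/C_\phi(\beta)$; see \cite[Section 4.5]{Ru}.

\begin{thm}\label{t:rep}
For every $\beta>0$ and $0<z<e/C_\phi(\beta)$, the conclusions of Theorems \ref{t:main} and \ref{t:bridge} hold. For fixed $\beta$, the coefficient $\theta$ vanishes at most at isolated values of $z$ in this interval.
\end{thm}

\pf The first statement follows from Proposition \ref{p:reg}(i). By Lemma \ref{l:limit}, $\rho$ is analytic in $z$ near $[0,e/C_\phi(\beta))$, and $\rho=z+O(z^2)$. So $\theta=(z\partial_z)^2\rho/(z\partial_z\rho)$ is analytic on the interval and tends to $1$ as $z\to0$. \qed

\subsection{The Lennard-Jones gas}

Let $d=3$ and $\phi(x)=4(|x|^{-12}-|x|^{-6})$. This potential is stable, and it is negative for $|x|>1$. So \eqref{e:tail} and \eqref{e:stab} hold with $s=6$, and Theorem \ref{t:main} takes the following form.

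\begin{thm}\label{t:LJ}
At every regular state of the Lennard-Jones gas, and in particular whenever $zC_\phi(\beta)<e^{-2\beta B-1}$, we have almost everywhere at large separations
\begin{align*}
c(x)&=\frac{4\beta}{|x|^6}+\frac{8\beta^2\theta^2-4\beta}{|x|^{12}}+O\big(|x|^{-12-1/16}\big),\\
c^{(3)}(x_1,x_2,x_3)&=\frac{64\beta^3\theta^3}{|x_1-x_2|^6\,|x_2-x_3|^6\,|x_3-x_1|^6}+O\Big(\big(\min_{i\ne j}|x_i-x_j|\big)^{-18-1/16}\Big).
\end{align*}
\end{thm}

\end{document}
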